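\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}[1]{\noindent{\bf Proof #1.}}{\hfill$\bullet$\vspace{0.25cm}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\title{Finite contexts in the partially observed Ising model:\\ a proof with a single contour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replace each spin of the planar Ising model by $-1$, independently with probability $\eps$. A theorem of Cassandro, Galves and L\"ocherbach says that the interaction neighborhoods of the resulting field are all finite in the plus phase, if $\beta$ is large and $\eps<\frac13-e^{-2\beta}$, while infinite ones occur in the minus phase for all $\beta>\beta^c$. We give a short proof. In the plus phase, flipping the spins inside one contour bounds a percolation probability by a fraction of itself. This replaces the original estimate on long paths, which we show to be false as stated. We also prove that $\beta>\frac12\ln3$ is large enough.
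\end{abstract}

\section{Introduction}

In a variable neighborhood random field, the region that must be inspected to predict a spin depends on the configuration. The configuration in that region is called the context of the site. Cassandro, Galves and L\"ocherbach (2012) obtained such fields from binary Markov fields by means of a noise which masks sites independently and reports $-1$ at each masked site. Their main theorem (Theorem 3 of their paper) says that, for the Ising model at low temperature, the phase decides whether all contexts are finite.

The underlying question is whether the observed minus spins percolate. In the minus phase they do so even without noise, by Coniglio et al.\ (1976) and Russo (1979). The difficulty lies in the plus phase, where the noise can join minus clusters together. Comparison with independent spins does not help, since the two phases dominate the same product measures, see Liggett and Steif (2006). Broman and Steif (2006) use the same noise as a tool for a related problem, the stability of percolation under spin flip dynamics.

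For the plus phase, Cassandro et al.\ (2012) estimate the probability that a prescribed path is entirely minus, and then sum over paths. The estimate involves sums over the subsets of the path, over the partitions of their components, and over the families of contours enclosing the blocks. It also contains an error, see Remark \ref{rem:path} below.

Our first aim is a simple proof of their theorem, which is Theorem \ref{theo:main} here. We look only at how an infinite minus path begins. Either its first site is masked, or that site lies inside a contour, and then the path leaves the contour through a masked site. In both cases what remains is again an infinite minus path. Its probability $a$ therefore satisfies $a\le ca$ with $c<1$, so $a=0$. There is no sum over paths or over families of contours, and this part uses no correlation inequality. Our second aim is to remove the assumption that $\beta$ is sufficiently large. This is Theorem \ref{theo:all}, which only requires a more careful count of contours.

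The spin flip is that of Peierls (1936). Bounding a connection probability in terms of itself is an idea of Hammersley (1957) for independent percolation, see also Section 1.4 of Duminil-Copin and Tassion (2016). Here the spin flip takes the place of independence. For the minus phase we claim nothing new. We include the classical argument, following Lemma 2.1 of Georgii and Higuchi (2000), so that no percolation theorem has to be quoted.

Section \ref{sec:def} contains the definitions and the statements. Theorem \ref{theo:main} is proved in Section \ref{sec:main}, and Theorem \ref{theo:all} in Section \ref{sec:all}.

\section{Definitions, notation and main results}\label{sec:def}

Sites $i,j\in\Z^2$ are neighbors, written $i\sim j$, if $\|i-j\|_1=1$. A path is a finite or infinite sequence of distinct sites in which consecutive sites are neighbors. A minus cluster of $x\in\{-1,+1\}^{\Z^2}$ is a connected component of $\{i:x_i=-1\}$. By K\"onig's lemma, a cluster is infinite if and only if it contains an infinite path. The inner and outer boundaries of $F\subset\Z^2$ are
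$$\partial F=\{j\in F: j\sim k\mbox{ for some }k\notin F\},\qquad \partial^eF=\partial(F^c).$$

\begin{defin}
Let $V$ be finite. The Ising distribution $\mu^y_{\beta,V}$ is carried by the configurations $x$ equal to $y$ outside $V$, and gives them weights proportional to $\exp(\beta\sum x_ix_j)$. The sum runs over the unordered pairs of neighbors meeting $V$. A Gibbs measure is a probability measure whose conditional law, given the spins $y$ outside any finite $V$, is $\mu^y_{\beta,V}$.
\end{defin}

We write $\sigma$ for the Ising configuration and $\mu^\pm_{\beta,V}$ when $y\equiv\pm1$. We take the following textbook facts from Chapters 3 and 6 of Friedli and Velenik (2017).
\begin{itemize}
\item[(a)] As $V\uparrow\Z^2$, the measures $\mu^\pm_{\beta,V}$ converge on local events to Gibbs measures $\mu^\pm_\beta$, under which tail events have probability $0$ or $1$.
\item[(b)] The mean $\mu^+_{\beta,V}(\sigma_0)$ is nonnegative for every finite $V$. For $\beta$ above the critical value $\beta^c$, we have $\mu^-_\beta(\sigma_0)<0$.
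\end{itemize}

Fix $\eps\in(0,1)$. Let $\eta_i$, $i\in\Z^2$, be independent of each other and of $\sigma$, equal to $-1$ with probability $\eps$ and to $+1$ otherwise. Site $i$ is masked if $\eta_i=-1$. The observed field is
$$X_i=\min(\sigma_i,\eta_i).$$
We denote by $\P^\pm_{\beta,\eps}$ the joint law of $(\sigma,\eta,X)$ when $\sigma$ has law $\mu^\pm_\beta$.

\begin{defin}
A set $F$ encloses $i$ in the configuration $x$ if $F$ is connected, $i\in F\setminus\partial F$ and $x\equiv+1$ on $\partial F$. If some finite set encloses $i$, the context support $C_i(x)$ is the intersection of all sets enclosing $i$, with $i$ removed. If no finite set does, $C_i(x)=\Z^2\setminus\{i\}$.
\end{defin}

These are the context supports of Cassandro et al.\ (2012). Their meaning comes from the Markov property of $(\sigma,\eta)$. For finite $F$, observing $X\equiv+1$ on $\partial F$ reveals both $\sigma$ and $\eta$ there, and so makes the inside and the outside of $F$ independent.

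\begin{theo}[Cassandro, Galves and L\"ocherbach]\label{theo:main}
\mbox{}
\begin{enumerate}
\item If $\beta>\frac12\ln3$ is sufficiently large, then for every $\eps<\frac13-e^{-2\beta}$,
$$\P^+_{\beta,\eps}\big(|C_i(X)|<\infty\mbox{ for all }i\in\Z^2\big)=1.$$
\item If $\beta>\beta^c$, then for every $\eps$,
$$\P^-_{\beta,\eps}\big(|C_i(X)|=\infty\mbox{ for some }i\in\Z^2\big)=1.$$
\end{enumerate}
\end{theo}

The first statement is in fact true whenever its range of $\eps$ is not empty.

\begin{theo}\label{theo:all}
Item 1 of Theorem \ref{theo:main} holds for every $\beta>\frac12\ln3$.
\end{theo}

\begin{rem}\label{rem:path}\rm
Lemma 1 of Cassandro et al.\ (2012) asserts that, for large $\beta$,
$$\P^+_{\beta,\eps}(X\equiv-1\mbox{ on }\Gamma)\le(\eps+e^{-2\beta})^{|\Gamma|}$$
for every finite path $\Gamma$ in which only consecutive sites are neighbors. This fails whenever $\eps+e^{-2\beta}<\frac14$. Indeed, let $\Gamma$ wind through every second row of an $L\times L$ square $Q$, so that $|\Gamma|\geq L^2/2$. Flipping all spins of $Q$ affects only $4L$ bonds. Moreover, increasing events are positively correlated under $\mu_\beta^+$ (the FKG inequality), and each spin is $+1$ with probability at least $\frac12$. Hence the left side is at least
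$$\mu^+_\beta(\sigma\equiv-1\mbox{ on }Q)\geq e^{-8\beta L}\mu^+_\beta(\sigma\equiv+1\mbox{ on }Q)\geq e^{-8\beta L}\,4^{-L^2/2},$$
which exceeds the right side for large $L$. A similar comparison of surface and volume appears in Liggett and Steif (2006). The faulty step in the original proof is the lower bound on the length of the contours by the number of path sites they enclose. We do not use this remark below.
\end{rem}

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

We first translate the statement into the language of clusters.

\begin{lem}\label{lem:clusters}
All the sets $C_i(x)$ are finite if and only if $x$ has no infinite minus cluster.
\end{lem}

\begin{proof}{of Lemma \ref{lem:clusters}}
Suppose that all minus clusters are finite. Let $K_i$ consist of $i$ and of the minus clusters containing a neighbor of $i$. Then $K_i$ is finite and connected, and $x\equiv+1$ on $\partial^eK_i$. So the finite set $K_i\cup\partial^eK_i$ encloses $i$. Conversely, an infinite path of minus spins starting at $i$ meets $\partial F$ for every finite $F\ni i$, so no finite set encloses $i$.
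\end{proof}

\begin{defin}
A contour $\gamma$ is a simple closed curve made of edges of the dual lattice $\Z^2+(\frac12,\frac12)$. Its length is $|\gamma|$, and $R(\gamma)$ is the set of sites inside it. Its exits are the $|\gamma|$ pairs $(k,l)$ with $k\sim l$, $k\in R(\gamma)$ and $l\notin R(\gamma)$. We put
$$W=\sum_{\gamma:\,0\in R(\gamma)}|\gamma|\,e^{-2\beta|\gamma|}.$$
\end{defin}

The plus phase is handled by the following criterion.

\begin{lem}\label{lem:key}
If $3\eps(1+W)<1$, then $\P^+_{\beta,\eps}$-almost surely $X$ has no infinite minus cluster.
\end{lem}

Before proving it we recall the Peierls argument. Write $\P=\P^+_{\beta,\eps}$, and let $G_\gamma$ be the event that $\sigma_k=-1$ and $\sigma_l=+1$ for every exit $(k,l)$ of $\gamma$. Every finite minus cluster $K$ of $\sigma$ lies inside a contour for which $G_\gamma$ occurs. This is its outer contour, which separates $K$ from the infinite component of $K^c$.

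Fix the spins outside $R(\gamma)$. On $G_\gamma$, flipping all spins of $R(\gamma)$ is one-to-one and multiplies the Ising weight by $e^{2\beta|\gamma|}$. So the conditional probability of $G_\gamma$ is at most $e^{-2\beta|\gamma|}$. Consequently
\begin{equation}\label{eq:peierls}
\P(G_\gamma\cap E)\le e^{-2\beta|\gamma|}\,\P(E)
\end{equation}
for every event $E$ determined by $\eta$ and by the values of $\sigma$ outside $R(\gamma)$.

If $W<\infty$, the minus clusters of $\sigma$ are $\P$-almost surely finite. Indeed, let $\Lambda$ be a square. Under $\mu^+_{\beta,\Lambda}$, if a minus path joins $i$ to a site at distance $n$, then $G_\gamma$ occurs for some $\gamma$ with $i\in R(\gamma)\subset\Lambda$ and $|\gamma|\geq n$. By the same flip, this local event has probability at most $W/n$. Let $\Lambda\uparrow\Z^2$ and then $n\to\infty$.

\medskip

\begin{proof}{of Lemma \ref{lem:key}}
Call a \emph{ray} an infinite path on which $X\equiv-1$. For $h\sim i$ define
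$$A(h,i)=\{\mbox{some ray starts at $i$ and avoids $h$}\},\qquad B(h,i)=A(h,i)\cap\{\eta_i=-1\}.$$
Let $a$ and $b$ be the suprema of $\P(A(h,i))$ and $\P(B(h,i))$ over all pairs $h\sim i$.

On $B(h,i)$, the second site $j$ of the ray is one of the three neighbors of $i$ other than $h$, and $A(i,j)$ occurs. Since $A(i,j)$ does not involve site $i$, it is independent of $\eta_i$. Therefore
\begin{equation}\label{eq:first}
b\le3\eps\,a.
\end{equation}

Next, suppose that $A(h,i)$ occurs and $B(h,i)$ does not. Then $\sigma_i=-1$. As $W<\infty$, almost surely $G_\gamma$ occurs for some $\gamma$ with $i\in R(\gamma)$. Let $(k,l)$ be the exit through which the ray leaves $R(\gamma)$ for the last time. We have $X_l=-1$ and $\sigma_l=+1$, so $l$ is masked. Thus the event
$$E(\gamma,l)=\{\eta_l=-1,\mbox{ and some ray starts at $l$ and avoids $R(\gamma)$}\}$$
occurs. This event does not involve the sites of $R(\gamma)$, and it is contained in $B(k,l)$. By (\ref{eq:peierls}),
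$$\P\big(G_\gamma\cap E(\gamma,l)\big)\le e^{-2\beta|\gamma|}\,b.$$
Summing over the contours around $i$ and over their $|\gamma|$ exits gives $\P(A(h,i))\le b+Wb$. Hence
\begin{equation}\label{eq:second}
a\le(1+W)\,b.
\end{equation}

By (\ref{eq:first}) and (\ref{eq:second}), $a\le3\eps(1+W)\,a$, so $a=0$. Any ray $(i_0,i_1,\ldots)$ makes $A(i_0,i_1)$ occur, and there are countably many such events. So almost surely there is no ray.
\end{proof}

\begin{proof}{of Theorem \ref{theo:main}}
For item 1, put $u=3e^{-2\beta}$, so that the hypothesis on $\eps$ reads $3\eps<1-u$. A contour of length $n$ around the origin crosses one of the first $n$ bonds of the positive horizontal axis. From there it can be traced with at most three choices per step. There are thus at most $n3^n$ such contours, and for $\beta$ large
$$W\le\sum_{n\geq4}n^2u^n\le u.$$
Then $3\eps(1+W)<(1-u)(1+u)<1$, and Lemmas \ref{lem:key} and \ref{lem:clusters} give the claim.

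For item 2, since $X\le\sigma$, Lemma \ref{lem:clusters} reduces the claim to showing that $\sigma$ has an infinite minus cluster $\mu^-_\beta$-almost surely. This is a tail event. So if the claim fails, all minus clusters are almost surely finite, by (a).

Call $V$ shielded if $\sigma\equiv+1$ on $\partial^eV$. Unions of shielded sets are shielded, so $[-n,n]^2$ has a largest shielded subset $D_n$, possibly empty. The event $\{D_n=V\}$ says that $V$ is shielded and that no subset of the square strictly containing $V$ is. It therefore depends only on the spins outside $V$. By the Gibbs property and (b),
$$\mu^-_\beta\big(\sigma_0\,1_{\{0\in D_n\}}\big)=\sum_{V\ni0}\mu^-_\beta(D_n=V)\,\mu^+_{\beta,V}(\sigma_0)\geq0.$$
The set $K_0$ from the proof of Lemma \ref{lem:clusters}, built from $\sigma$, is shielded and almost surely finite. So almost surely $0\in D_n$ for all large $n$. Letting $n\to\infty$ gives $\mu^-_\beta(\sigma_0)\geq0$, which contradicts (b).
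\end{proof}

\section{Proof of Theorem \ref{theo:all}}\label{sec:all}

Keep $u=3e^{-2\beta}<1$, and let $N_n$ be the number of contours of length $n$ around the origin. It suffices to show that
\begin{equation}\label{eq:count}
nN_n\le2\cdot3^n\qquad\mbox{for all }n\geq4.
\end{equation}
Indeed, contours have even length and $2u^n\le u^{n-1}+u^n$, so (\ref{eq:count}) gives $1+W\le1/(1-u)$. Since $3\eps<1-u$, Lemmas \ref{lem:key} and \ref{lem:clusters} apply.

To prove (\ref{eq:count}) we count walks which never close a unit square, as in Fisher and Sykes (1959). Let $w_m$ be the number of words of length $m$ in the letters $\mathsf L,\mathsf R,\mathsf S$ (left, right, straight) containing neither $\mathsf{LLL}$ nor $\mathsf{RRR}$. For $m\geq1$, exactly $w_{m-1}$ of them end in $\mathsf S$. By symmetry, $v_m=(w_m+w_{m-1})/2$ of them do not end in $\mathsf L$. A final run of $\mathsf L$ or of $\mathsf R$ has length one or two, so for $m\geq3$
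$$w_m=w_{m-1}+2(v_{m-1}+v_{m-2})=2w_{m-1}+2w_{m-2}+w_{m-3}.$$
The number $\lambda=2.85$ satisfies $\lambda^3\geq2\lambda^2+2\lambda+1$. Since $(w_0,w_1,w_2)=(1,3,9)$, induction gives $w_m\le\frac43\lambda^m$.

Let $q_n$ be the number of contours of length $n$ up to translation. Choosing a starting vertex and an orientation turns them into $2nq_n$ distinct closed walks from a fixed dual vertex. Such a walk has $4$ possible first steps, and at most $w_{n-4}$ possibilities for the next $n-4$ steps. It has at most $3$ possibilities for the last three steps, because at most three self-avoiding walks of three steps join two given vertices. Hence $nq_n\le6w_{n-4}$.

A contour of length $n$ fits in a rectangle of perimeter at most $n$, so it surrounds at most $n^2/16$ sites. Thus $N_n\le n^2q_n/16$. Using $\lambda^4>65$ and $n^2(0.95)^n\le n^2e^{-n/20}\le(40/e)^2<217$, we get
$$nN_n\le\frac38\,n^2w_{n-4}\le\frac{n^2(0.95)^n}{2\lambda^4}\,3^n\le\frac{217}{130}\,3^n.$$
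This proves (\ref{eq:count}), and with it the theorem. \hfill$\bullet$

\end{document}
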